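# Complete stabilization of parametrically driven solitons by a single impurity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has shown that a soliton in a chain of damped, parametrically driven pendula becomes more stable when it is pinned on a longer pendulum. We prove, for the amplitude equation of the chain, that at any nonzero damping a sufficiently long pendulum removes the oscillatory instability altogether. We give an explicit sufficient impurity strength and the sharp asymptotic law for the necessary one. We also prove that for weak damping the instability threshold is unique and increases strictly with the impurity strength. The stability is nonlinear and exponential.

---

Solitons in parametrically driven chains of pendula are subject to an oscillatory instability [1,2], which opens a route to spatiotemporal chaos [3]. After reports that disorder, or even one defect, can regularize a chaotic array [4], Alexeeva, Barashenkov and Tsironis [5] examined the effect of a single impurity on these solitons. Their central finding was that the stability domain of a soliton pinned on a long pendulum grows with the impurity strength $q$. It rested on a numerical solution of the eigenvalue problem for four values of $q$ between $0.1$ and $0.5$. Their analytical arguments established instabilities only.

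Later mathematical work has dealt with the homogeneous chain. It includes the nonlinear stability of oscillating pulses [6] and extensions to other nonlinearities and dimensions [7]. Closest to our subject is the paper of Hu and Shen [8]. For $q=0$ they characterized the first undamped threshold variationally, bounded it from below, proved instability just above it, and computed its shift under weak damping. We know of no proof of the stabilization by an impurity, and no determination of how far it can go.

In this note we show that the stabilization can be *complete*: the pinned soliton can be made stable for every driving amplitude at which it exists on a stable background. We will find the damping needed for this, and show that it vanishes as the cube of $\sqrt2-q$. We will also prove that weakly damped stability domains grow monotonically over the entire range $0\le q<\sqrt2$. Our argument does not decide monotonicity for moderate damping combined with moderate $q$.

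Small oscillations of the chain are governed by the equation [5]

$$
i\psi_T+\psi_{XX}+2|\psi|^2\psi-\psi+2q\,\delta(X)\psi=h\psi^*-i\gamma\psi , \tag{1}
$$

where $h$ measures the driving and $\gamma\ge0$ the damping. For coupling $k$ and driving frequency $2\omega$, the relative elongation of the impurity pendulum is $2q\sqrt{k(1-\omega^2)}$. We put

$$
s=\sqrt{h^2-\gamma^2},\quad A=\sqrt{1+s},\quad Q=\frac qA,\quad \eta=1-Q,\quad \epsilon=\frac{2s}{A^2},\quad \Gamma=\frac{\gamma}{A^2}. \tag{2}
$$

The pinned soliton is

$$
\psi_+=A\,\mathrm{sech}(A|X|+\tilde x)\,e^{-i\theta},\qquad \tanh\tilde x=Q,\qquad he^{2i\theta}=s+i\gamma . \tag{3}
$$

It exists for $A>q$, and its background is unstable for $s>1$. We therefore call the parameters admissible if

$$
0\le q<\sqrt2,\qquad \max(0,q^2-1)<s<1 . \tag{4}
$$

Equivalently, $0<\epsilon<1$ and $0<\eta\le1$. The value $q=0$ is included for comparison, and in that case only even perturbations are considered.

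We will construct a continuous *critical damping* $\gamma_c(s,q)\ge0$ on the set (4), with the following properties.

**(I)** *The soliton is exponentially asymptotically stable in $H^1(\mathbb R)$ if $\gamma>\gamma_c$, and nonlinearly unstable if $\gamma<\gamma_c$. Moreover,*

$$
\gamma_c\le\tfrac67\sqrt s\,(A-q). \tag{5}
$$

*Hence for $\gamma>0$ and $q\ge\sqrt2-\tfrac76\gamma$ the soliton is stable for all admissible $h$.*

**(II)** *There is a strictly increasing function $h_c(q)$ such that $\gamma_c=0$ exactly when $s\le h_c(q)$. With $\eta$ evaluated at $s=h_c$,*

$$
\frac1{1+8\eta\,(1+\sqrt{\eta/3})^2}\le h_c<\frac1{1+8\eta}. \tag{6}
$$

*There is also a constant $\gamma_0>0$, independent of $q$, such that for $0<\gamma<\gamma_0$ the soliton changes stability at most once as $h$ increases. This threshold increases strictly with $q$ until it leaves the admissible range.*

**(III)** *The damping $\gamma_*(q)=\sup_s\gamma_c(s,q)$ required for complete stabilization satisfies*

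$$
\gamma_*(q)=\frac{512\sqrt2}{81}\,(\sqrt2-q)^3\left[1+O(\sqrt2-q)\right]\qquad (q\to\sqrt2). \tag{7}
$$

We begin with the linearization. Let $\psi=\psi_++A(f+ig)e^{-i\theta}$, $x=AX$ and $t=A^2T$, and write $\phi=\mathrm{sech}(|x|+\tilde x)$, $W=4\phi^2$. Then

$$
f_t=L_0g,\qquad g_t=-L_1f-2\Gamma g, \tag{8}
$$

where $L_0=K-\epsilon$, $L_1=K-W$ and $K=-\partial_x^2+1-2\phi^2-2Q\delta(x)$. As in [1,5], modes proportional to $e^{\lambda t}$ lead to a problem that does not contain the damping:

$$
L_1u=v,\qquad L_0v=\mu u,\qquad \mu=-\lambda(\lambda+2\Gamma). \tag{9}
$$

For $\Gamma>0$, both values of $\lambda$ belonging to $\mu$ have negative real part if and only if

$$
(\mathrm{Im}\,\mu)^2<4\Gamma^2\,\mathrm{Re}\,\mu . \tag{10}
$$

The reverse strict inequality gives a growing mode, also for $\Gamma=0$.

By parity we may work on $x>0$. There we set $y=\tanh(x+\tilde x)$, so that $y'=\phi^2=1-y^2$ and $\phi'=-y\phi$. The positive functions $y$ and $\phi y$ solve $Ky=y$ and $L_1(\phi y)=0$. On functions vanishing at the origin we therefore have $K\ge1$ and, for $Q>0$, $L_1>0$. Odd modes thus have $\mu=\langle u,L_1u\rangle/\langle u,L_0^{-1}u\rangle>0$ and never grow.

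For even modes we use the scalar product $\langle u,v\rangle=\eta^{-1}\int_0^\infty u^*v\,dx$, in which $\|\phi\|=1$. We have $K=S^\dagger S$ with $S=\partial_x+y$, and the boundary condition is $Su(0)=0$. The partner $SS^\dagger$ is $1-\partial_x^2$ with a Dirichlet condition. Hence $K\phi=0$, and $K\ge1$ on the orthogonal complement $\phi^\perp$.

It is useful to measure position by the fraction $\tau=(1-y)/\eta\in(0,1]$ of the integral of $\phi^2$ that lies beyond $x$. For $u=\phi\,U(\tau)$,

$$
\|u\|^2=\int_0^1|U|^2d\tau,\quad K=-\partial_\tau p^2\partial_\tau,\quad W=4\eta p,\quad p=\tau(2-\eta\tau), \tag{11}
$$

and the boundary condition becomes $U'(1)=0$.

Our first task is to show that *for $0<\epsilon\le1$ and $0<\eta\le1$, problem (9) has no even eigenvalue $\mu>0$ with $\mu\ge1-\epsilon$.* In other words, there is no such eigenvalue in the continuous spectrum. (For the undriven equation without an impurity, see [9].) Define

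$$
\zeta_{1,2}=\tfrac12(\epsilon\mp\Lambda),\quad \Lambda=\sqrt{\epsilon^2+4\mu},\quad \kappa^2=1-\zeta_1,\quad \rho^2=1-\zeta_2 .
$$

With $v=\zeta_1\phi\,(U-Y)$, Eq. (9) becomes

$$
(K-\zeta_2)Y=WU,\qquad (L_1-\zeta_1)U=-\zeta_1Y . \tag{12}
$$

In the variable $\eta\tau$ the coefficients do not depend on $\eta$, and the only singular point in $|\eta\tau|<2$ is a regular one at the origin. Since $K\tau^\alpha=[1-(2\alpha+1)^2]\tau^\alpha+O(\eta\tau^{\alpha+1})$, the four characteristic exponents correspond to $u\sim e^{\pm\kappa x},\,e^{\pm\rho x}$. The Frobenius method gives the solution

$$
U_1=\tau^{(\kappa-1)/2}[1+O(\eta\tau)],\qquad
Y_1=-\frac{8\eta\,\tau^{(\kappa+1)/2}}{(\kappa+2)^2-\rho^2}\,[1+O(\eta\tau)] . \tag{13}
$$

The brackets are convergent power series in $\eta\tau$, analytic in $\kappa$ and $\rho^2$ as long as $(\kappa+2j)^2\neq\kappa^2,\rho^2$ for $j=1,2,\dots$.

For the values of $\mu$ in question, $\kappa>1$ and $\rho^2\le0$, so an eigenfunction must be a multiple of (13). Let $\chi=Y/\phi$, which is real and can be normalized so that $\chi=e^{-\kappa x}[1+O(e^{-2x})]$. Let $N=\kappa^2\chi-\chi''$, with primes here denoting $x$-derivatives. The first equation in (12) reads

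$$
4u=N+4y\chi'-(4y^2+\Lambda)\chi .
$$

Differentiating, and using $(\phi^2)''=4\phi^2-6\phi^4$, we find

$$
4(L_1-\zeta_1)u=\phi^{-2}(\rho^2-\partial_x^2)(\phi^2N)+(6\Lambda+8\zeta_1)\phi^2\chi .
$$

By the second equation in (12), this equals $-4\zeta_1\phi^2\chi$. Since $\Lambda+2\zeta_1=\epsilon$, the problem factorizes:

$$
(\rho^2-\partial_x^2)\,\phi^2\,(\kappa^2-\partial_x^2)\chi=-6\epsilon\,\phi^4\chi . \tag{14}
$$

The condition $S(\phi^2\chi)=0$ at the origin becomes $\chi'(0)=Q\chi(0)$.

Integrating (14) from infinity gives

$$
(\phi^2N)(x)=6\epsilon\int_0^\infty\frac{\sin|\rho| r}{|\rho|}\,(\phi^4\chi)(x+r)\,dr,\qquad
\chi(x)=e^{-\kappa x}-\int_0^\infty\frac{\sinh\kappa r}{\kappa}\,N(x+r)\,dr,
$$

where the first kernel is $r$ if $\rho=0$. Put $C=\sup_x e^{\kappa x}|\chi|$. We use $\phi(x+r)\le\phi(x)\,\mathrm{sech}\,r$, together with

$$
re^{-\kappa r}\le\frac{\sinh\kappa r}{\kappa}\,e^{-\kappa r}\le\frac{\tanh r}{1+\tanh r},\qquad
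e^{-\kappa r}\cosh\kappa r\le\frac1{1+\tanh r}.
$$

The substitution $\xi=\tanh r$ then yields, in turn,

$$
|N|\le6C\phi^2e^{-\kappa x}\!\int_0^1\!\xi(1-\xi)\,d\xi=C\phi^2e^{-\kappa x},\qquad
|e^{\kappa x}\chi-1|\le C(1-\ln2),\qquad
|\chi'(0)+\kappa|\le C\ln2 .
$$

The middle inequality gives $C\le1/\ln2$ and $\chi(0)\ge2-1/\ln2>0$. The last one gives $\chi'(0)\le1-\kappa<0$. This contradicts $\chi'(0)=Q\chi(0)$ and proves the assertion.

Next we reduce (9) to a scalar equation. Let $D$ and $B$ be the compressions of $L_0$ and $L_1$ to $\phi^\perp$, so that $D\ge1-\epsilon>0$. Any real $u\in H^1\cap\phi^\perp$ can be written as $u=S^\dagger G$ with $G(0)=0$, and then $\langle u,K^{-1}u\rangle=\|G\|^2$. With $J=SG$ we have

$$
\int_0^\infty\left[(Su)^2-Wu^2\right]dx=\int_0^\infty(J'^2+J^2)\,dx+QJ(0)^2 . \tag{15}
$$

Indeed, integration by parts brings both sides to $\int_0^\infty[G''^2+(2-4\phi^2)G'^2+(1+4\phi^2-8\phi^4)G^2]\,dx$. Identity (15) is a half-line version of a factorization found in [10].

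Since $K\ge1$ on functions vanishing at the origin, $\|J\|\ge\|G\|$, and so $B\ge K^{-1}$. Combined with $B\ge K-4$, this gives $B\ge(K-4+9K^{-1})/10\ge1/5$. The self-adjoint operator $M=D^{1/2}BD^{1/2}$ therefore satisfies

$$
M\ge1-\epsilon K^{-1}\ge1-\epsilon .
$$

Define $\bar W=\langle\phi,W\phi\rangle=4\eta-\frac43\eta^2$, $w=(W-\bar W)\phi$ and $b=D^{1/2}w$. For $u=c\phi+D^{1/2}z$ with $z\in\phi^\perp$, problem (9) is equivalent to

$$
\epsilon\bar Wc+\epsilon\langle b,z\rangle=\mu c,\qquad Mz-cb=\mu z . \tag{16}
$$

Let $\sigma$ be the spectral measure of $M$ associated with $b\ne0$. The eigenvalues outside $[1-\epsilon,\infty)$ are the zeros of

$$
F(\mu)=\bar W+\int_{[1-\epsilon,\infty)}\frac{d\sigma(r)}{r-\mu}-\frac\mu\epsilon . \tag{17}
$$

There are no zeros with $\mu\le0$. To evaluate $F(0)$, note that

$$
u_0=2\eta\phi\left[1-\Big(x-\frac{Q}{1-Q^2}\Big)y\right]
$$

satisfies the boundary condition, $L_1u_0=-4\eta\phi$ and $\langle\phi,u_0\rangle=1$. Projecting onto $\phi$ and $\phi^\perp$ gives $F(0)=\bar W+\langle w,B^{-1}w\rangle=4\eta$.

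The operator in (16) is self-adjoint with respect to the form $\|z\|^2-|c|^2/\epsilon$, which has one negative square. By Pontryagin's theorem [11], every such operator has an eigenvector. We have excluded eigenvalues in $[1-\epsilon,\infty)$, so $F$ must have a zero.

Suppose that $\mu=m+in$ is a zero with $n\ne0$. The imaginary part of (17) shows that $dP=\epsilon\,d\sigma/|r-\mu|^2$ is a probability measure, and the real part gives its mean, $\bar r=2m-\epsilon\bar W$. In particular, $m>0$. Taking the second divided difference of $F$, we obtain

$$
\epsilon F(\nu)=(\nu-\mu)(\nu-\mu^*)\int\frac{dP(r)}{r-\nu}. \tag{18}
$$

The integral does not vanish outside $[1-\epsilon,\infty)$, and it is positive for real $\nu<1-\epsilon$. Hence exactly one of two cases occurs.

In the first case $F(\nu)\le0$ for some $\nu\in(0,1-\epsilon)$. All eigenvalues are then real and positive, and we set $\Gamma_c=0$. In the second case the only even eigenvalues are one pair $m\pm in$ of simple zeros of $F$, and we set $\Gamma_c=|n|/(2\sqrt m)$. The critical damping is defined as $\gamma_c=A^2\Gamma_c$.

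In the second case, Eq. (18) at $\nu=0$ and Jensen's inequality give $4\epsilon\eta\ge|\mu|^2/\bar r$. Thus

$$
m^2+n^2\le4\epsilon\eta\,(2m-\epsilon\bar W),\qquad\text{that is,}\qquad |\mu-4\epsilon\eta|\le4\epsilon\eta\sqrt{\eta/3}. \tag{19}
$$

Dividing by $m$ and maximizing over $m$, we get

$$
\Gamma_c^2\le2\epsilon\eta\left(1-\sqrt{1-\eta/3}\right)\le\frac{2\epsilon\eta^2}{3+\sqrt6}.
$$

Since $4/(3+\sqrt6)<36/49$, this is the bound (5). Combining (19) with $\bar r\ge1-\epsilon$ gives the first of the implications

$$
\Gamma_c>0\ \Rightarrow\ \frac{1-\epsilon}{\epsilon}\le4\eta\left(1+\sqrt{\eta/3}\right)^2,\qquad
\Gamma_c=0\ \Rightarrow\ \frac{1-\epsilon}{\epsilon}>4\eta . \tag{20}
$$

The second holds because a zero $\nu\in(0,1-\epsilon)$ satisfies $\nu/\epsilon>F(0)$.

To finish the proof of (I) we pass from eigenvalues to the nonlinear flow. Let $\gamma>\gamma_c$. By (10), system (8) has no eigenvalue with $\mathrm{Re}\,\lambda\ge0$. The essential spectra of $L_0$ and $L_1$ are positive, so finite-rank additions turn them into operators $\tilde L_0,\tilde L_1$ that are coercive on $H^1$. For the modified system the functional $E=\langle f,\tilde L_1f\rangle+\langle g,\tilde L_0g\rangle+2\alpha\langle f,g\rangle$ obeys

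$$
E_t=-(4\Gamma-2\alpha)\langle g,\tilde L_0g\rangle-2\alpha\langle f,\tilde L_1f\rangle-4\alpha\Gamma\langle f,g\rangle .
$$

For small $\alpha>0$, $E$ is equivalent to the squared $H^1$ norm and decays exponentially.

If a compact operator is added to the generator of an exponentially decaying semigroup, the new semigroup also decays exponentially, unless its generator has an eigenvalue with $\mathrm{Re}\,\lambda\ge0$ [12]. Solutions of (8) therefore decay exponentially in $H^1$. The terms omitted in (8) are quadratically small in the algebra $H^1$, so Duhamel's formula and Gronwall's inequality give the same decay for small perturbations in (1).

If $\gamma<\gamma_c$, there is an eigenvalue with $\mathrm{Re}\,\lambda>0$. For a strongly continuous semigroup with a quadratically small nonlinearity, such an eigenvalue implies nonlinear instability [13]. This proves (I).

We now turn to the dependence on the impurity. For $0<\nu<1-\epsilon$ the operator $B-\nu D^{-1}$ is positive definite, and the integral in (17) equals $\langle w,(B-\nu D^{-1})^{-1}w\rangle$. In the coordinates (11) this gives the variational principle

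$$
F(\nu)+\frac\nu\epsilon=\max_{\int_0^1U\,d\tau=1}\left\{\int_0^1\left(4\eta pU^2-p^2U'^2\right)d\tau+\nu\left\langle U-1,D^{-1}(U-1)\right\rangle\right\}. \tag{21}
$$

(Reductions of this type were used for $q=0$ in [8].) The advantage of the variable $\tau$ is that the scalar product, the constraint and the form domain are all independent of $\eta$. The forms are polynomial in $\eta$, so $F$ is jointly analytic in $\mu$, $\epsilon$ and $\eta$ away from the continuous spectrum. Let $U$ be the maximizer and $\Theta=D^{-1}(U-1)$. Then

$$
\frac{\partial F}{\partial\epsilon}=\nu\left(\epsilon^{-2}+\|\Theta\|^2\right)>0,\qquad
\frac{\partial F}{\partial\eta}=\int_0^1\left[8\tau(1-\eta\tau)U^2+2\tau^2p\,(U'^2+\nu\Theta'^2)\right]d\tau>0 . \tag{22}
$$

The region $\Gamma_c=0$ is therefore preserved when $\epsilon$ or $\eta$ is lowered. It is also relatively closed, because simple nonreal zeros persist under perturbation. At fixed $q$, raising $s$ raises $\epsilon$ and does not lower $\eta$. By (20), $\Gamma_c$ vanishes near the lower end of the interval (4) and is positive near the upper end. Hence $\Gamma_c=0$ exactly for $s\le h_c(q)$, where $h_c$ lies inside that interval. Since $(1-\epsilon)/\epsilon=(1-s)/2s$, the implications (20) give (6).

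At $s=h_c(q)$ the function $F$ is nonnegative on $(0,1-\epsilon)$, since otherwise real zeros would persist for larger $s$. It thus has a double zero $\nu_0$, and $F''(\nu_0)>0$ by (17). Now take $q'>q$. If $s=h_c(q)$ is admissible for $q'$, then $F(\nu_0)<0$ there by (22), and so $h_c(q')>h_c(q)$. If it is not admissible, the same inequality follows from (4). Thus $h_c$ is strictly increasing.

Near any parameter point with a double zero, the Weierstrass preparation theorem gives the two zeros of $F$ as $m\pm i\sqrt Z$. Here $m$ and $Z$ are real analytic in $(\epsilon,\eta)$, and at the point itself $Z=0$ and $\nabla Z=2\nabla F/F''$. Consequently $\Gamma_c^2=\max(Z,0)/4m$ is continuous. By (22), both of its partial derivatives are positive at all nearby points where $\Gamma_c>0$.

This analysis does not cover the corner $(\epsilon,\eta)=(1,0)$, which governs the limit $q\to\sqrt2$. Near the corner, a nonreal eigenvalue is small by (19). We use $\rho$ as the spectral parameter, so that

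$$
\mu=(1-\rho^2)(1-\epsilon-\rho^2),\qquad \kappa=\sqrt{2-\epsilon-\rho^2},
$$

with $\rho$ small and $\mathrm{Re}\,\rho>0$. The decaying solutions are spanned by $(U_1,Y_1)$ and by the solution $(U_2,Y_2)$ obtained by interchanging $\kappa\leftrightarrow\rho$ and $\zeta_1\leftrightarrow\zeta_2$ throughout. The boundary conditions give

$$
U_1'+\frac{\zeta_1Y_1'}{\Lambda-\zeta_2R}=0,\qquad R=\frac{Y_2'}{U_2'},
$$

where all derivatives are taken at $\tau=1$.

These quantities are analytic in $(\rho,\epsilon,\eta)$ near $(0,1,0)$, and real for real arguments. Only $R$ fails to be even in $\rho$. From (13),

$$
U_1'=\frac{\kappa-1}2-\eta\beta,\qquad
Y_1'=-\frac{4\eta(\kappa+1)}{(\kappa+2)^2-\rho^2}+O(\eta^2),\qquad
R=\frac{8\eta(1+\rho)}{(1-\rho)[(\rho+2)^2-\kappa^2]}+O(\eta^2).
$$

The analytic function $\beta$ equals $1$ at the corner, because $U_1=y=1-\eta\tau$ when $\zeta_1=0$. Using $\kappa-1=-\zeta_1/(\kappa+1)$ and $\mu=-\zeta_1\zeta_2$, we arrive at

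$$
\mu=\eta\,\zeta_2\beta\left[\frac1{2(\kappa+1)}-\frac{Y_1'}{\Lambda-\zeta_2R}\right]^{-1}
=4\eta\left[\mathcal G_0(\rho^2)+\eta^2\rho\,\mathcal G_1(\rho^2)\right]. \tag{23}
$$

The functions $\mathcal G_0$ and $\mathcal G_1$ are also analytic in $\epsilon$ and $\eta$. At the corner $Y_1'/\eta=-8/9$ and $\partial_\rho R/\eta=16/9$, so that $\mathcal G_0=1$ and $\mathcal G_1=4\cdot(-\frac89)\cdot\frac{16}9=-\frac{512}{81}$.

At the corner, (23) has a double root $\rho=0$. By the preparation theorem its two small roots are $\rho_\pm=a\pm i\sqrt Z$, with $a$ and $Z$ real analytic in $(\epsilon,\eta)$. Let $\simeq$ denote equality up to a real analytic factor that equals $1$ at the corner. Symmetric analytic functions of $\rho_\pm$, including divided differences, are analytic in the parameters. The divided difference of (23) between the two roots gives $-2a\simeq-4\cdot\frac{512}{81}\eta^3$, and evaluation at $\rho=0$ determines $Z$:

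$$
a\simeq\frac{1024}{81}\,\eta^3,\qquad Z=4\eta-(1-\epsilon)+O\!\left(\eta^2+(1-\epsilon)^2\right).
$$

If $Z\le0$, the roots are real and $\Gamma_c=0$. If $Z>0$, they have positive real part and give eigenvalues with $m\simeq4\eta$ and $n^2\simeq4a^2Z$. Therefore

$$
\Gamma_c^2\simeq\left(\frac{512}{81}\right)^2\eta^5\,Z\qquad(Z>0). \tag{24}
$$

The logarithmic derivatives of (24) with respect to $\epsilon$ and $\eta$ are $[1+o(1)]/Z+O(1)$ and $[4+o(1)]/Z+5/\eta+O(1)$. Both are positive near the corner.

As $q\to\sqrt2$, all admissible parameters approach the corner. The supremum of $\gamma_c$ is then its limit as $s\to1$, where $A^2=2$ and $\eta=1-q/\sqrt2$. This limit is $\frac{2048}{81}\eta^3[1+O(\eta)]$, which proves (III).

To complete (II), we claim that there is a $\gamma_0>0$ such that $\partial_\epsilon\Gamma_c>0$ and $\partial_\eta\Gamma_c>0$ wherever $0<\Gamma_c<\gamma_0$. If not, there is a sequence of exceptional points with $\Gamma_c\to0$. By (19) we may assume that $\epsilon$, $\eta$ and $\mu$ converge along it, and the limit of $\mu$ is real. By (20) the limit of $\epsilon$ is positive, and $\eta\to0$ is possible only at the corner, which (24) excludes. The limits of $\eta$ and, by (19), of $\mu$ are therefore positive. If $\mu<1-\epsilon$ in the limit, then $F$ has a double zero, and this too has been excluded.

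There remains the possibility that $\mu\ge1-\epsilon$ in the limit. Normalize the eigenfunctions by $c=1$, so that $\|z\|^2=1/\epsilon$. Both $\langle v,u\rangle=\langle u,L_1u\rangle$ and $\mu\langle v,u\rangle=\langle v,L_0v\rangle$ are real, while $\mu$ is not, so both vanish. Hence $\|Su\|\le2\|u\|$ and $\|Sv\|\le\|v\|$. It follows that

$$
\|u\|^2\le1+\|Su\|\,\|z\|\le1+\frac{2\|u\|}{\sqrt\epsilon},\qquad
\|v\|^2=\langle Sv,Su\rangle-\langle v,Wu\rangle\le6\|v\|\,\|u\| .
$$

Thus $u$ and $v$ are bounded in $H^1$. A weak limit solves (9) with $\langle\phi,u\rangle=1$, and so gives a positive eigenvalue in $[1-\epsilon,\infty)$. We have shown that no such eigenvalue exists, which proves the claim.

Since $\gamma_c=(1+s)\Gamma_c$, we have $\partial_s\gamma_c>0$ and $\partial_q\gamma_c<0$ wherever $0<\gamma_c<\gamma_0$. A level $\gamma\in(0,\gamma_0)$ can then be crossed by $\gamma_c$ only upwards as $s$ increases, and only downwards as $q$ increases. Each crossing is therefore unique, and the threshold in $s$ increases strictly with $q$ by the argument used for $h_c$. This proves (II).

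Thus a weakly damped soliton that is stable on one long impurity is stable on every longer one that supports it. The gain is large even without damping. For $q=1$, the implications (20) at $s=0.36$ and $s=0.44$ give $0.36<h_c<0.44$. For the homogeneous chain they give $h_c<1/9$, and the known numerical value is $0.064$ [1,2].

With damping, the instability disappears before $q$ reaches $\sqrt2$. The price is that for $q>1$ the soliton exists only when $s>q^2-1$, and that its peak amplitude $\sqrt{A^2-q^2}$ decreases. By (7), however, complete stabilization at small $\gamma$ still permits peak amplitudes of order $\gamma^{1/6}$.

Several questions lie outside these results. The constant $\gamma_0$ comes from a compactness argument, and we have no numerical value for it. By (5), the stability domains are nested at *all* dampings once $q>\sqrt2-\frac76\gamma_0$. For $\gamma\ge\gamma_0$ and smaller $q$, we have proved (I) and the stability for $s\le h_c(q)$, but the evidence for nesting remains the numerical work of [5]. Finally, our theorems concern Eq. (1) and initial data close to the soliton. They do not exclude chaos that starts far from the impurity.
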